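\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Helices and regularity on quadrics]
{Helices and Castelnuovo-Mumford regularity on quadrics}
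\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Costa and Mir\'o-Roig defined the regularity of a coherent sheaf with
respect to a geometric collection and, on a smooth quadric of odd
dimension, compared it with Castelnuovo-Mumford regularity. We give a
short proof of their comparison theorem. It rests on a criterion valid for
every geometric collection: if $\{\cE_i\}$ is the associated helix, then
$\cF$ is $m$-regular if and only if $\Ext^q(\cE_{q-m},\cF)=0$ for all
$q>0$. The criterion comes from one short exact sequence, and the
comparison theorem then comes from the spinor sequence. No spectral
sequence is used and no dual basis is computed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this note is to simplify the proof of the theorem of Costa
and Mir\'o-Roig which relates two notions of regularity on a smooth quadric
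$\iota\colon Q_n\hookrightarrow\PP^{n+1}$, $n$ odd. The first is the
regularity $\Reg_\sigma$ with respect to the geometric collection
$\sigma=(\cO,\dots,\cO(n-1),\Sigma(n-1))$, where $\Sigma$ is the spinor
bundle. The second is the Castelnuovo-Mumford regularity $\Reg^{CM}$ of
\cite{Mum}. The theorem (\cite[Theorem 4.3]{CMR}) says that every coherent
sheaf $\cF$ on $Q_n$ satisfies
\begin{equation}\label{goal}
\Big\lfloor \frac{n\Reg_\sigma(\cF)}{n+1}\Big\rfloor
\le \Reg^{CM}(\iota_*\cF)\le
\Big\lfloor \frac{n\Reg_\sigma(\cF)}{n+1}\Big\rfloor+1 .
\end{equation}

The setting is the theory of helices of Gorodentsev and Rudakov \cite{GR},
Bondal \cite{Bo}, and Bondal and Polishchuk \cite{BP}. The collection on
$Q_n$ is due to Kapranov \cite{Kap}. In \cite{CMR}, regularity is defined
through the right dual bases of the threads of a helix. The upper bound in
(\ref{goal}) is obtained there from a spectral sequence of Eilenberg-Moore
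type. For the lower bound, the dual basis of every thread is expressed in
terms of Kapranov's bundles $\psi_j$, and vanishing results are proved by
induction for $\Omega^j_{\PP^{n+1}}(j)_{|Q_n}$, $\psi_j$ and $\psi_j^*$.

The closest later work is that of Ballico and Malaspina \cite{BM}. They
introduced Qregularity by imitating Mumford's definition with Kapranov's
collection, and they compared it with $\Reg^{CM}$ by means of the spinor
sequence (\cite[Proposition 3.5]{BM}). We borrow this use of the spinor
sequence. Their comparison does not involve $\Reg_\sigma$, and they quote
(\ref{goal}) when they need that invariant.

\vskip 2mm
Our observation is that the dual bases can be removed from the definition
of regularity without being computed. Let $\{\cE_i\}$ be the helix of any
geometric collection, and let $\cT_l$ be the direct sum of the right dual
basis of the thread ending at $\cE_l$. There is an exact sequence
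\[
0\to\cT_{l-1}\to\cE_l^{\oplus a}\to\cT_l\to0,
\]
and $\cE_l$ is a direct summand of both outer terms. Dimension shifting
then shows that $\cF$ is $m$-regular exactly when
$\Ext^q(\cE_{q-m},\cF)=0$ for all $q>0$ (Proposition \ref{criterion}). To
our knowledge this equivalence has not been recorded before. On $\PP^n$ the
condition is Mumford's definition. On $Q_n$ it involves only twists of
$\cO$ and $\Sigma$, and (\ref{goal}) follows in a few lines (Theorem
\ref{main}).

\vskip 2mm
The note is organized as follows. Section 2 contains the definitions and a
lemma of Bondal. This lemma is quoted in \cite{CMR}, and we prove it to
keep the argument self-contained. Section 3 establishes the criterion. In
Section 4 we prove (\ref{goal}) and show that both bounds are attained.
Section 5 contains a remark on Qregularity and a question.

\section{Geometric collections and mutations}

Throughout, $X$ is a smooth complex projective variety of dimension
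$n\ge1$, with canonical bundle $K$, and $\cD$ is its bounded derived
category of coherent sheaves. Recall that $\Ext^q$ between coherent sheaves
on $X$ vanishes for $q>n$. We put
$\Hom^\bullet(A,B)=\bigoplus_k\Ext^k(A,B)$. For a graded vector space $W$
we put $W\otimes B=\bigoplus_kW^k\otimes B[-k]$ and $(W^*)^k=(W^{-k})^*$.

\begin{definition}
A sequence $(A_0,\dots,A_s)$ in $\cD$ is an {\bf exceptional collection} if
$\Hom^\bullet(A_k,A_k)=\CC$ for all $k$ and $\Hom^\bullet(A_k,A_j)=0$ for
$k>j$. It is {\bf full} if it generates $\cD$. A {\bf geometric collection}
is a full exceptional collection consisting of $n+1$ coherent sheaves.
\end{definition}

\begin{definition}
For an exceptional pair $(A,B)$, the {\bf right mutation} $R_BA$ is the
cone of the canonical morphism $A\to\Hom^\bullet(A,B)^*\otimes B$.
\end{definition}

Replacing two neighbours $(A,B)$ by $(B,R_BA)$ is an invertible operation
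on full exceptional collections (\cite[\S2]{Bo}). Hence a geometric
collection $\sigma=(\cE_0,\dots,\cE_n)$ extends uniquely to a sequence
$\{\cE_i\}_{i\in\ZZ}$, its {\bf helix}, in which every {\bf thread}
$(\cE_i,\dots,\cE_{i+n})$ is a full exceptional collection and
$\cE_{i+n+1}=R^{(n)}\cE_i$. Here
\[
R^{(0)}\cE_i=\cE_i,\qquad
R^{(p+1)}\cE_i=R_{\cE_{i+p+1}}R^{(p)}\cE_i\quad(0\le p<n).
\]

\begin{lemma}[Bondal {\cite[\S4 and \S9]{Bo}}]\label{bondal}
Let $\{\cE_i\}$ be the helix of a geometric collection, and let $i\in\ZZ$.
\begin{itemize}
\item[(a)] $\cE_{i+n+1}\cong\cE_i\otimes K^{-1}$. In particular, the helix
consists of sheaves.
\item[(b)] The objects $R^{(p)}\cE_i$ are sheaves, and for $0\le p<n$ there
is an exact sequence
\[
0\to R^{(p)}\cE_i\to\cE_{i+p+1}^{\oplus a}\to R^{(p+1)}\cE_i\to0
\]
for some integer $a$ depending on $i$ and $p$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $A_p=R^{(p)}\cE_i$ for $0\le p\le n$. For $0\le p<n$, write
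$B_p=\cE_{i+p+1}$ and $W_p=\Hom^\bullet(A_p,B_p)^*$. The pair $(A_p,B_p)$
is exceptional, and we have a triangle
\begin{equation}\label{triangle}
A_p\to W_p\otimes B_p\to A_{p+1}\to A_p[1].
\end{equation}

(a) Put $G=\cE_i\otimes K^{-1}$. Since $\Hom^\bullet(B_p,\cE_i)=0$, Serre
duality gives $\Hom^\bullet(G,B_p)=0$ for $0\le p<n$. The exceptional
collection $(B_0,\dots,B_{n-1},A_n)$ is full, so $G$ is a direct sum of
shifts of $A_n$. Now $\Hom^\bullet(G,\cE_i)=\CC[-n]$ by Serre duality,
while the triangles (\ref{triangle}) give
$\Hom^\bullet(A_n,\cE_i)=\Hom^\bullet(A_0,\cE_i)[-n]=\CC[-n]$. Therefore
$G\cong A_n$.

(b) We use the standard $t$-structure. By (a), $A_0$, $A_n$ and the $B_p$
are sheaves. If $A_p\in\cD^{\le0}$, then $W_p=\Hom^\bullet(A_p,B_p)^*$ lies
in degrees $\le0$, so $A_{p+1}\in\cD^{\le0}$. On the other hand, applying
$\Hom^\bullet(B_p,-)$ to (\ref{triangle}) gives
$W_p\cong\Hom^\bullet(B_p,A_{p+1})$. Thus, if $A_{p+1}\in\cD^{\ge0}$, then
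$W_p$ lies in degrees $\ge0$, so $A_p\in\cD^{\ge0}$. By induction upwards
from $A_0$ and downwards from $A_n$, every $A_p$ is a sheaf and every $W_p$
lies in degree $0$. So (\ref{triangle}) is the required sequence.
\end{proof}

\section{Regularity with respect to geometric collections: a criterion}

We fix a geometric collection $\sigma$ on $X$, with helix $\{\cE_i\}$. The
sheaves $R^{(p)}\cE_{l-p}$, $0\le p\le n$, form the {\bf right dual basis}
of the thread $(\cE_{l-n},\dots,\cE_l)$. We set
\[
\cT_l=\bigoplus_{p=0}^nR^{(p)}\cE_{l-p}.
\]
In this notation, \cite[Definitions 3.1 and 3.2]{CMR} read as follows.

\begin{definition}
A coherent sheaf $\cF$ on $X$ is {\bf $m$-regular with respect to $\sigma$}
if $\Ext^q(\cT_{-m},\cF)=0$ for all $q>0$. The infimum of such integers
$m$, which may be $-\infty$, is denoted by $\Reg_\sigma(\cF)$.
\end{definition}

\begin{lemma}\label{key}
For every $l\in\ZZ$, the sheaf $\cE_l$ is a direct summand of both
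$\cT_{l-1}$ and $\cT_l$, and for some integer $a$ there is an exact
sequence
\[
0\to\cT_{l-1}\to\cE_l^{\oplus a}\to\cT_l\to0 .
\]
\end{lemma}

\begin{proof}
The last summand of $\cT_{l-1}$ is $R^{(n)}\cE_{l-1-n}=\cE_l$, and the
first summand of $\cT_l$ is $R^{(0)}\cE_l=\cE_l$. Lemma \ref{bondal}(b)
pairs off the remaining summands:
\[
0\to R^{(p)}\cE_{l-1-p}\to\cE_l^{\oplus a_p}\to R^{(p+1)}\cE_{l-(p+1)}\to0
\qquad(0\le p<n).
\]
Take the direct sum of these sequences and of the split sequence
$0\to\cE_l\to\cE_l^{\oplus2}\to\cE_l\to0$.
\end{proof}

\begin{proposition}\label{criterion}
For a coherent sheaf $\cF$ on $X$ and an integer $j$, the following are
equivalent:
\begin{itemize}
\item[(i)] $\cF$ is $(-j)$-regular with respect to $\sigma$;
\item[(ii)] $\Ext^q(\cE_{j+q},\cF)=0$ for all $q>0$;
\item[(iii)] $\Ext^q(\cE_l,\cF)=0$ for all $q>0$ and all $l\le j+q$.
\end{itemize}
\end{proposition}

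\begin{proof}
Lemma \ref{key} gives exact sequences
\begin{multline}\label{les}
\Ext^q(\cE_l,\cF)^{\oplus a}\to\Ext^q(\cT_{l-1},\cF)\\
\to\Ext^{q+1}(\cT_l,\cF)\to\Ext^{q+1}(\cE_l,\cF)^{\oplus a}.
\end{multline}

Assume (i). We claim that $\Ext^q(\cT_{j+k-1},\cF)=0$ for $q\ge k\ge1$. For
$k=1$ this is (i). If the claim holds for $k$, then
$\Ext^q(\cE_{j+k},\cF)=0$ for $q\ge k$, because $\cE_{j+k}$ is a summand of
$\cT_{j+k-1}$. So (\ref{les}) with $l=j+k$ gives the claim for $k+1$. Along
the way we have obtained $\Ext^k(\cE_{j+k},\cF)=0$ for every $k\ge1$, which
is (ii).

Assume (ii). Then (\ref{les}) with $l=j+q$ gives injections
\[
\Ext^1(\cT_j,\cF)\hookrightarrow\Ext^2(\cT_{j+1},\cF)\hookrightarrow
\Ext^3(\cT_{j+2},\cF)\hookrightarrow\cdots .
\]
These groups vanish in degrees above $n$, so
$\Ext^q(\cT_{j-1+q},\cF)=0$ for all $q>0$. As $\cE_{j-1+q}$ is a summand of
$\cT_{j-1+q}$, condition (ii) also holds with $j-1$ in place of $j$.
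Repeating the argument, we get
\[
\Ext^q(\cE_l,\cF)=\Ext^q(\cT_{l-1},\cF)=0
\qquad\text{for } q>0,\ l\le j+q .
\]
This contains (iii) and, for $l=j+1$, it contains (i). Finally, (iii)
trivially implies (ii).
\end{proof}

Recall that a coherent sheaf $\cF$ on $\PP^N$ is {\bf $m$-regular in the
sense of Castelnuovo-Mumford} if $H^q(\cF(m-q))=0$ for all $q>0$, and that
$\Reg^{CM}(\cF)$ is the infimum of such $m$. Mumford's lemma
(\cite[Lecture 14]{Mum}) states that such a sheaf is also $k$-regular for
every $k\ge m$. The next corollary recovers this lemma, together with
\cite[Propositions 3.5 and 3.7]{CMR} and the monotonicity statement in
\cite[Proposition 3.8]{CMR}.

\begin{corollary}\label{formal}
{\rm (a)} A sheaf which is $m$-regular with respect to $\sigma$ is
$k$-regular with respect to $\sigma$ for every $k\ge m$.

{\rm (b)} On $\PP^n$, $m$-regularity with respect to Beilinson's collection
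$(\cO,\dots,\cO(n))$ is $m$-regularity in the sense of Castelnuovo-Mumford.

{\rm (c)} $\Reg_\sigma(\cE_j)=-j$ for every $j\in\ZZ$.
\end{corollary}

\begin{proof}
(a) Condition (iii) becomes weaker as $j$ decreases.

(b) The helix is $\cE_l=\cO(l)$ by Lemma \ref{bondal}(a), so (ii) is
Mumford's definition.

(c) The sheaf $\cE_j$ satisfies (ii) for $j$, since
$(\cE_j,\dots,\cE_{j+n})$ is exceptional. It does not satisfy (ii) for
$j+1$, since $\Ext^n(\cE_{j+1+n},\cE_j)=\CC$ by Lemma \ref{bondal}(a) and
Serre duality. Now apply (a).
\end{proof}

\begin{remark}
On $\PP^n$ the sequences of Lemma \ref{bondal}(b) are the pieces of the
Koszul complex, and the passage from (ii) to (iii) is the familiar Koszul
proof of Mumford's lemma (see \cite[\S1.8]{La}). For a general geometric
collection, the same sequences are used in \cite[Proposition 3.8]{CMR} to
prove Corollary \ref{formal}(a). What we add is the equivalence of (i) and
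(ii).
\end{remark}

\section{Regularity on odd dimensional quadrics}

Let $n$ be odd and let $\iota\colon Q_n\hookrightarrow\PP^{n+1}$ be a
smooth quadric. We write $\cO=\cO_{Q_n}$, so that $K=\cO(-n)$. Let $\cS$ be
the spinor bundle as normalized in \cite{Ott}. The spinor bundle of
\cite{CMR} is $\Sigma=\cS(1)$. By \cite[Theorem 2.8]{Ott}, we have
$\cS^*\cong\cS(1)$ and there is an exact sequence
\begin{equation}\label{spinor}
0\to\cS\to\cO^{\oplus 2^{(n+1)/2}}\to\cS(1)\to0 .
\end{equation}
The collection
\[
\sigma=(\cO,\cO(1),\dots,\cO(n-1),\Sigma(n-1))
\]
is geometric, since it is obtained by dualizing and reversing Kapranov's
full exceptional collection $(\Sigma(-n),\cO(-n+1),\dots,\cO)$ of
\cite[\S4]{Kap}. (For $n=1$ these facts hold with $Q_1\cong\PP^1$ and
$\cS=\cO_{\PP^1}(-1)$.) By Lemma \ref{bondal}(a), the helix of $\sigma$ is
\begin{equation}\label{helix}
\dots,\ \cO(-1),\ \cS,\ \cO,\ \cO(1),\ \dots,\ \cO(n-1),\ \cS(n),\
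\cO(n),\ \dots
\end{equation}
Explicitly, for $j=\lambda(n+1)+r$ with $0\le r\le n$, we have
\[
\cE_j=\begin{cases}\cO(d_j)&\text{if } r<n,\\
\cS(d_j)&\text{if } r=n,\end{cases}
\qquad\text{where } d_j=\lambda n+r=\Big\lceil\frac{nj}{n+1}\Big\rceil .
\]

\begin{theorem}[Costa and Mir\'o-Roig]\label{main}
For every coherent sheaf $\cF$ on $Q_n$, $n$ odd, we have
\[
\Big\lfloor \frac{n\Reg_\sigma(\cF)}{n+1}\Big\rfloor
\le \Reg^{CM}(\iota_*\cF)\le
\Big\lfloor \frac{n\Reg_\sigma(\cF)}{n+1}\Big\rfloor+1 .
\]
If one of the two regularities is $-\infty$, then so is the other.
\end{theorem}

\begin{proof}
Put $f(m)=\lfloor nm/(n+1)\rfloor$. Fix $m\in\ZZ$ and set $j=-m$, so that
$f(m)=-d_j$. Note that
$H^q(\PP^{n+1},\iota_*\cF(-t))=\Ext^q(\cO(t),\cF)$ for all $q$ and $t$.

\vskip 2mm\noindent
{\bf Claim 1.} {\em If $\cF$ is $m$-regular with respect to $\sigma$, then
$\iota_*\cF$ is $(f(m)+1)$-regular.}

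Let $1\le q\le n$. By (\ref{helix}), at most one of the $q+1$ sheaves
$\cE_j,\dots,\cE_{j+q}$ is a twist of $\cS$, and the others are, in order,
$\cO(d_j),\cO(d_j+1),\dots$. So $\cO(d_j+q-1)$ is among them. Proposition
\ref{criterion}(iii) gives $H^q(\cF(f(m)+1-q))=0$, which proves Claim 1.

\vskip 2mm\noindent
{\bf Claim 2.} {\em If $\iota_*\cF$ is $f(m)$-regular, then $\cF$ is
$m$-regular with respect to $\sigma$.}

By Mumford's lemma, $\Ext^q(\cO(t),\cF)=0$ whenever $q>0$ and
$t\le d_j+q$. For such $q$ and $t$, the twists of (\ref{spinor}) give
injections
\[
\Ext^q(\cS(t),\cF)\hookrightarrow\Ext^{q+1}(\cS(t+1),\cF)\hookrightarrow
\Ext^{q+2}(\cS(t+2),\cF)\hookrightarrow\cdots,
\]
so $\Ext^q(\cS(t),\cF)=0$ as well. Since $d_{j+q}\le d_j+q$, we may take
$t=d_{j+q}$, and we get $\Ext^q(\cE_{j+q},\cF)=0$ for all $q>0$. Claim 2
now follows from Proposition \ref{criterion}.

\vskip 2mm
The function $f\colon\ZZ\to\ZZ$ is nondecreasing and surjective. By Serre
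vanishing and Claim 2, neither regularity is $+\infty$. By the two claims,
one of them is $-\infty$ if and only if the other is. Suppose that both are
finite. Claim 1 with $m=\Reg_\sigma(\cF)$ is the upper bound. For the lower
bound, choose $m$ with $f(m)=\Reg^{CM}(\iota_*\cF)$. Then
$\Reg_\sigma(\cF)\le m$ by Claim 2, and hence
$f(\Reg_\sigma(\cF))\le f(m)=\Reg^{CM}(\iota_*\cF)$.
\end{proof}

As was shown in \cite{CMR}, neither bound can be improved. With the
criterion this is quick to check.

\begin{example}
(1) We have $\Reg_\sigma(\cO)=0$ by Corollary \ref{formal}(c). Since
$H^n(\cO(-n))\ne0$, the sheaf $\iota_*\cO$ is not $0$-regular. So
$\Reg^{CM}(\iota_*\cO)=1$ and the upper bound is attained.

(2) Let $n\ge3$ and let $L\subset Q_n$ be a line, so that
$\Reg^{CM}(\iota_*\cO_L)=0$. By Claim 2, $\cO_L$ is $0$-regular with
respect to $\sigma$. It is not $(-1)$-regular, because
$\Ext^1(\cE_2,\cO_L)=H^1(\cO_L(-2))\ne0$. So $\Reg_\sigma(\cO_L)=0$ and the
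lower bound is attained.
\end{example}

\section{Final comments}

Proposition \ref{criterion} also identifies the notion studied in
\cite{BM}. For odd $n\ge3$, a sheaf $\cF$ on $Q_n$ is called $k$-Qregular
there if $H^q(\cF(k-q))=0$ for $0<q<n$ and
$H^n(\cF(k)\otimes\Sigma(-n))=0$. Writing out condition (ii) for $j=0$ and
for $j=-1$, we find
\begin{align*}
\cF\text{ is $k$-Qregular}
&\iff \cF(k)\text{ is $0$-regular with respect to }\sigma,\\
\iota_*\cF\text{ is $k$-regular}
&\iff \cF(k-1)\text{ is $1$-regular with respect to }\sigma .
\end{align*}
Thus Qregularity and Castelnuovo-Mumford regularity correspond to two
consecutive threads of the helix (\ref{helix}).

The quadric entered the proof of Theorem \ref{main} only through
(\ref{spinor}) and (\ref{helix}). The Fano threefolds $V_5$ and $V_{22}$
also carry geometric collections (see \cite[Proposition 2.19]{CMR} for
references), so Proposition \ref{criterion} applies to them. This suggests
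the following question.

\begin{problem}
What are the sharp analogues of Theorem \ref{main} for $V_5$ and $V_{22}$?
\end{problem}

\end{document}
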